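\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[shortlabels]{enumitem}

\newcommand{\e}{\epsilon}
\newcommand{\nf}{n_f}
\newcommand{\cf}{C_F}
\newcommand{\ca}{C_A}
\newcommand{\gh}[1]{\hat\gamma_{\rm #1}}
\newcommand{\zb}{\bar z}
\newcommand{\mt}{\tilde m}
\newcommand{\MSb}{$\overline{\rm MS}$}

\title{The Large-$\nf$ Limit of the Singlet Splitting Functions\\ in QCD to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The leading large-$\nf$ terms of all four flavour-singlet splitting functions of QCD are derived in the \MSb{} scheme, to all orders in $\alpha_s$ and for every even Mellin moment $N$. Beyond four loops, only the eigenvalues of this matrix were known. The twist-two operators are evaluated in a plane-wave gluon field in $d$ dimensions, and a finiteness argument converts the results into generating functions for the individual entries. No ansatz for the $N$ dependence is made. The five-loop $\nf^4$ terms are written out for all entries at $N=2,4$, and for $P_{\rm gq}$ at all $N$.
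\end{abstract}

\section{Introduction}

Predictions for hadron colliders at N$^n$LO need the splitting functions at $n+1$ loops. The three-loop functions date from 2004 \cite{3loop}. The first all-$N$ results for the complete four-loop singlet matrix were its $\nf^3$ terms, reconstructed from Mellin moments in Refs.~\cite{DVRUV,Davies}. Moments of the other colour factors followed \cite{lowN,Falcioni}, and this year the four-loop functions were completed \cite{4loop}.

Much less is known at five loops. The non-singlet moments $N=2,3$ have been computed \cite{5loop}. In the limit of a large number of flavours $\nf$, there are all-order results for the non-singlet function \cite{GraceyNS,Mikhailov} and for the two eigenvalues of the singlet matrix \cite{GraceyS,BG}. The eigenvalues are critical exponents, obtained by the method of Ref.~\cite{VPH}. They fix the $\ca$ part of $P_{\rm gg}$ and two linear combinations of $P_{\rm qq}$, $P_{\rm gq}$ and the $\cf$ part of $P_{\rm gg}$. They do not constrain $P_{\rm qg}$ beyond one loop.

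Here we determine the whole matrix in this limit, and so extend the singlet results of Refs.~\cite{DVRUV,Davies} from four loops to any number of loops. The result is Eqs.~(\ref{resgq})--(\ref{resqg}). The all-order expressions for $P_{\rm qg}$ and $P_{\rm gq}$ are new, and so are the separate expressions for the pure-singlet function and the $\cf$ part of $P_{\rm gg}$. The known eigenvalues are rederived on the way, since they enter $P_{\rm qg}$.

The calculation combines established tools. These are the summation of bubble chains \cite{PMP}, light-ray operators in a background field \cite{BB}, propagators and the polarization operator in a plane wave \cite{Volkov,PolOp}, and the Galilean symmetry of light-front kinematics \cite{KS}.

\section{Calculation}
\label{sec:calc}

At even $N$ the singlet operators evolve with the matrix $\gamma(N)=-P(N)=\sum_n a_s^{n+1}\gamma^{(n)}$, where $a_s=\alpha_s/4\pi$. We expand in $\eta=3/(2\nf)$ at fixed $\xi=\frac23\nf a_s$. In $d=4-2\e$ dimensions, up to $O(\eta^2)$,
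\begin{equation}
\frac{d}{d\ln\mu^2}\binom{O_{\rm q}}{O_{\rm g}}
=-\left[\begin{pmatrix}0&-c\,\xi\\0&\xi\end{pmatrix}
+\eta\begin{pmatrix}\gh{qq}&\gh{qg}\\ \gh{gq}&\gh{gg}\end{pmatrix}\right]
\binom{O_{\rm q}}{O_{\rm g}},
\qquad
\frac{d\xi}{d\ln\mu^2}=\xi(\xi-\e+\eta\hat\beta),
\label{RG}
\end{equation}
with $c=3(N^2+N+2)/[N(N+1)(N+2)]$. The $\nf^n$ coefficient of $\gamma^{(n)}$ is $(2/3)^n[\xi^{n+1}]\hat\gamma$, where $[\xi^k]$ extracts a series coefficient. We write $(x)_n=\Gamma(x+n)/\Gamma(x)$ and
\begin{equation}
\nu=1-\e,\qquad
\rho(\e)=\frac{\Gamma(4-2\e)}{6\,\Gamma(1+\e)\Gamma(1-\e)\Gamma(2-\e)^2}.
\end{equation}
Two results are taken from the literature: the non-singlet anomalous dimension \cite{GraceyNS,Mikhailov} and the beta function \cite{PMP,Beta}. As functions of an argument called $\e$ they read
\begin{align}
\gh{ns}&=2\cf\,\e\rho\int_0^1\!dx\,(1-x^{N-1})\,x^{-\e}\Big[\frac{2x}{1-x}+\nu^2(1-x)\Big],\\
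\frac{d}{d\e}\frac{\hat\beta}{\e}&=\rho\Big[\cf\frac{2(3-2\e)(1+\e)(1-2\e)}{\nu(2-\e)}
+\ca\frac{20-43\e+32\e^2-14\e^3+4\e^4}{2\nu^2(2-\e)}\Big],
\label{beta}
\end{align}
with $\hat\beta/\e\to-\frac{11}3\ca$ as $\e\to0$.

We use a Euclidean metric with complex null vectors $\Delta$ and $p$, where $\Delta\cdot p=1$. A subscript $\Delta$ denotes contraction with $\Delta$, and $i$ labels the $2\nu$ transverse directions. The coupling is absorbed into the gauge field, and $\pi=-iD$. The bare inverse coupling $\lambda$ and the bare operators are
\begin{equation}
\lambda=\eta(4\pi)^{d/2}/g_0^2,\qquad
Q=\bar\psi\slashed\Delta\,\pi_\Delta^{N-1}\psi,\qquad
\lambda H=g_0^{-2}F_{\Delta i}\,\pi_\Delta^{N-2}F_{\Delta i}.
\end{equation}
Once the quarks are integrated out, a gluon fluctuation $B$ has the propagator
\begin{equation}
\eta(4\pi)^{d/2}(\lambda K+C\,\Pi)^{-1},\qquad 1/C=\e\rho\,\Gamma(\nu).
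\label{prop}
\end{equation}
Here $K$ is the Yang--Mills kinetic operator and $\Pi$ is the quark loop, with $\Pi=(k^2)^{-\e}K$ in the vacuum.

All terms of order $\eta$ come from one loop of $B$. Expanded in an on-shell external momentum $p$, they take the form
\begin{equation}
\delta Q=\eta\!\int\!\frac{dk^2}{k^2}\big(R_{\rm qq}Q+R_{\rm qg}\lambda H\big),\qquad
\delta H=\eta\!\int\!\frac{dk^2}{k^2}\big(R_{\rm gq}Q/\lambda+R_{\rm gg}H\big).
\label{R}
\end{equation}
By Eq.~(\ref{prop}), each $R_{\rm ab}$ is rational in $\ell=\lambda(k^2)^\e/C$, with poles at most at $\ell=0,-1$. Section~\ref{sec:det} will show that we need only $R_{\rm gq}$ and, for the other entries, the Laurent coefficients at $\ell=0$,
\begin{equation}
L_{\rm ab}(\e)=[\ell^{\,0}]\,R_{\rm ab}.
\end{equation}
These multiply a logarithmic scale integral. They are therefore independent of the momentum routing and can also be read off from a proper-time integral $\int ds/s$. Power divergences are defined by analytic continuation.

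\paragraph{The plane wave.}
External gluons are represented by a transverse field $A_i(\tau)$ in one colour direction, with $\tau=p\cdot x$ and $E=\partial_\tau A$. The spin-averaged moment $N$ is selected by
\begin{equation}
A_i(\tau)A_j(\tau')\to\delta_{ij}\,(\tau-\tau')^N/(2\nu),
\qquad\text{so that}\qquad g_0^2\lambda H\to(-i)^NN!\,.
\label{proj}
\end{equation}
For a line from $y$ to $x$, let $X=x-y$ and $T=p\cdot X$, and let a bar denote the mean along it. Define
\begin{equation}
a=A(x)-\bar A,\qquad b=A(y)-\bar A,\qquad v=\overline{A^2}-\bar A^2,\qquad h=(a-b)/T .
\end{equation}
Under Eq.~(\ref{proj}),
\begin{equation}
a^2=b^2=-\frac{2T^N}{N+2},\qquad a\cdot b=\frac{NT^N}{N+2},\qquad v=-\frac{2T^N}{(N+1)(N+2)},
\label{pairs}
\end{equation}
and hence $a\cdot b-\nu v=\varpi T^N$ with $\varpi=(N^2+N+2\nu)/[(N+1)(N+2)]$.

For charge $e$, the heat kernel of $\kappa=\pi^2$ is \cite{Volkov}
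\begin{equation}
\langle x|e^{-s\kappa}|y\rangle=(4\pi s)^{-d/2}\exp\big(-X^2/4s+ieX\cdot\bar A-se^2v\big).
\label{heat}
\end{equation}
On this kernel $M=p\cdot\pi$ equals $iT/2s$. The velocity $\pi_\perp/M$ equals $w=(X_\perp+2isea)/T$ at $x$ and $w'=(X_\perp+2iseb)/T$ at $y$.

Spin is handled by the null rotation to the frame of zero velocity, which we call co-moving. With $U(w)=1+\frac12\slashed w\slashed p$, $P_+=\frac12\slashed p\slashed\Delta$ and $P_-=\frac12\slashed\Delta\slashed p$,
\begin{equation}
\frac1{\slashed\pi}=U\Big(\frac{M\slashed\Delta}{\kappa}+\frac{\slashed p}{2M}\Big)U^{-1},\qquad
U(w)\slashed\Delta\,U(-w')=\slashed\Delta+\slashed wP_++\slashed w'P_--\tfrac12\slashed w\slashed w'\slashed p .
\label{quark}
\end{equation}
For the gluon we choose $p\cdot B=0$ and use the components $B_i$ and $\phi=\pi\cdot B$. Then $K={\rm diag}(\kappa,-1)$, and in the co-moving frame $B=B_\perp+\phi\,p/M$.

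Gauge terms $\pi^\mu V^{\mu'}$ in the gluon propagator can be dropped. The wave solves the field equations, and the first variations of the quark loops are scaleless in it, so $K$, $\Pi$ and the vertex of $Q$ annihilate pure gauges. At the vertex of $H$ such a term leaves $\delta H/\delta A_i$ times $V_i(x,x)$, taken at first order in $E$. This vanishes because $V_i$ is invariant under boosts in the $(p,\Delta)$ plane, whereas $E$ and its derivatives are not.

Two lines with common end points can be merged. Give them charges $e_1,e_2$ and proper times $s/z$, $s/\zb$, where $\zb=1-z$. By Eq.~(\ref{heat}), their product is the kernel of charge $e_1+e_2$ times
\begin{equation}
(z\zb/4\pi s)^{d/2}\,\Phi,\qquad \Phi=\exp\big(-s\,e_r^2\,v/z\zb\big),\qquad e_r=\zb e_1-ze_2 .
\label{merge}
\end{equation}
Their co-moving velocities are $q/zM$ and $-q/\zb M$. The relative momentum is $q=q_0-e_ra$ at $x$ and $q'=q_0-e_rb$ at $y$, where $q_0$ is Gaussian with variance $z\zb/2s$ per component. The term $\slashed p/2M$ of Eq.~(\ref{quark}) is scaleless inside such a loop.

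\paragraph{The gluon propagator.}
Taking the traces with Eq.~(\ref{quark}) gives
\begin{equation}
(\Pi_{\phi\phi},\Pi_{\phi i},\Pi_{ii})=-\int\frac{ds\,s^{\e-1}}{\Gamma(\e)}\,e^{-s\kappa}
\Big\langle\Phi\,\Big(1,\ \frac{\zb-z}{2z\zb}\,q_i',\ \frac{\nu-2z\zb}{2z^2\zb^2}\,q\cdot q'\Big)\Big\rangle_z ,
\label{Pi}
\end{equation}
where $\langle\ldots\rangle_z$ is the average with weight $(z\zb)^\nu$. The colour sums replace $e_r$ by $e(\zb-z)/2$ and $e_r^2$ by $\cf-z\zb\,\ca$.

A mode $e^{i\tau}$ of the field raises $\kappa$ by $2M$. At first order, only $\phi$ and $B_i$ mix:
\begin{equation}
\Pi_{\phi i}=\Pi_{i\phi}=\frac{eA_i}{2\nu}\,\theta(\kappa_\phi,\kappa_B),\qquad
\theta(\kappa_\phi,\kappa_B)=\kappa_\phi^{-\e}-\frac{\kappa_\phi^\nu-\kappa_B^\nu}{\nu(\kappa_\phi-\kappa_B)} .
\label{theta}
\end{equation}
At second order, set $\kappa=k^2=1$, $r=2p\cdot k$ and $\kappa'=1+r$. In units of $g_0^2\lambda H$, the factor $T^N$ becomes $(sr)^N/N!$. The transverse trace and the $\phi\phi$ entry of $(\Pi+\ell K)^{-1}$ are then $-r^N\sigma_{T,L}/(1+\ell)^2$, with
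\begin{align}
\sigma_T&=2\Big[\frac{(2\nu+1)(1-2\nu\e)}{\nu\e}\cf+\nu\ca\Big]\frac{(\e)_N}{N!}\,\varpi
+\frac{\ca}{4\nu^2}[r^N]\frac{\theta(\kappa',1)^2}{\kappa'^{-\e}+\ell},\notag\\
\sigma_L&=2\Big[\ca-\frac{2(2\nu+1)}{\nu}\cf\Big]\frac{(\e)_{N+1}}{(N+2)!}
-\frac{\ca}{4\nu^2}[r^N]\frac{\theta(1,\kappa')^2}{\kappa'(\kappa'^{-\e}+\ell)} .
\label{sigma}
\end{align}
The first terms follow from Eqs.~(\ref{Pi}) and (\ref{pairs}). The second terms iterate Eq.~(\ref{theta}).

We write the remaining part of $(\Pi+\lambda K/C)^{-1}$ as ${\cal D}_\nu-(\lambda/C)\,{\cal D}_{2\nu-1}+O(\lambda^2)$. In the co-moving frame ${\cal D}_\alpha$ consists of ${\rm diag}(\kappa^{-\alpha},-\kappa^{1-\alpha})$, which equals $\delta^{\mu\mu'}\kappa^{-\alpha}$ up to gauge terms, and of one insertion of Eq.~(\ref{theta}). Rotating back gives
\begin{multline}
{\cal D}_\alpha^{\mu\mu'}=\int\frac{ds\,s^{\alpha-1}}{\Gamma(\alpha)}\,e^{-s\kappa}
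\Big\{\delta^{\mu\mu'}+2ise\big[(h+\mt)^\mu p^{\mu'}-p^\mu(h+m)^{\mu'}\big]\\
+p^\mu p^{\mu'}\big[2s^2e^2h^2+2ise\,(m\cdot w'-\mt\cdot w)\big]\Big\}.
\label{D}
\end{multline}
The insertion is contained in $m=\int_0^1dt\,{\sf m}(t)E(\tau_x-tT)$ and $\mt=\int_0^1dt\,{\sf m}(t)E(\tau_y+tT)$. Since $A/M=-2iE/r$, the weight obeys
\begin{equation}
\alpha\int_0^1\frac{dt\;{\sf m}(t)}{(1+rt)^{\alpha+1}}=\frac{\kappa'^{\e}\,\theta(\kappa',1)}{2\nu r}\times
\begin{cases}1&(\alpha=\nu),\\ 1+\kappa'^{\e}&(\alpha=2\nu-1).\end{cases}
\end{equation}
For $\alpha=\nu$ this gives $m=-\e a/(2\nu^2T)$ and $\mt=\e b/(2\nu^2T)$. For $\alpha=2\nu-1$ it gives
\begin{equation}
{\sf m}_n\equiv\int_0^1dt\,t^n\,{\sf m}(t)=-\frac{\e}{\nu^2(n+1)}\Big[\frac1{n+2}+\frac{\e\,(\nu)_n}{2(2\nu-1)(2\nu)_n}\Big].
\label{mn}
\end{equation}

\paragraph{Operator vertices at zero field.}
The terms (\ref{sigma}) multiply the two-gluon vertices in the vacuum. That of $H$ is $k_\Delta^{N-2}F_{\Delta i}^2$. For $Q$, choose $\Delta\cdot B=0$ and use Eq.~(\ref{Pi}) with $p$ and $\Delta$ interchanged. A source for $Q$ shifts $\kappa$ by $2k_\Delta^N(z^{N-1}+\zb^{N-1})$. At $k^2=1$ the vertex is therefore $Ck_\Delta^{N-2}[c_TF_{\Delta i}^2+c_L(k^\mu F_{\mu\Delta})^2]$, where
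\begin{equation}
c_T=\Big\langle z^{N-1}\Big(\frac{\nu}{2z\zb}-1\Big)\Big\rangle_z,\qquad
c_L=2\e\,\langle z^{N-1}\rangle_z,\qquad
\langle z^j\zb^k\rangle_z=\frac{(1+\nu)_j(1+\nu)_k}{(2+2\nu)_{j+k}} .
\end{equation}
With $B_\Delta=(\phi-k_iB_i)/M$, the two structures contract to $k_\Delta^2\sigma_{T,L}+(k_\perp^2/M^2)(\sigma_T/2\nu+\sigma_L)$. Now $k_\perp^2=1-rk_\Delta$, and the angular average of $(rk_\Delta)^n$ is $n!/(1+\nu)_n$. The structures thus become
\begin{equation}
J_{T,L}=\omega\,\sigma_{T,L}+\bar\omega\,(\sigma_T+2\nu\sigma_L),\qquad
\omega=\frac{N!}{(1+\nu)_N},\qquad\bar\omega=\frac{2(N-2)!}{(1+\nu)_{N-1}} .
\label{J}
\end{equation}
The loop measure and the propagators supply a factor $-\e\rho/[\nu(1+\ell)^2]$.

An external quark enters in the same way. One replaces $C\sigma_{T,L}H$ by the $r^N$ coefficients of the Compton amplitude, which are $-2\nu\cf Q$ and $0$. Hence
\begin{equation}
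R_{\rm gq}=2\cf\,\e\rho\,(\omega+\bar\omega)\frac{\ell}{(1+\ell)^2},\qquad
L_{\rm qq}=-\gh{ns}+2\cf\,\e\rho\,\big[c_T(\omega+\bar\omega)+c_L\bar\omega\big].
\label{Lqq}
\end{equation}
The term $-\gh{ns}$ is the contribution of the non-singlet graphs, by the argument of Section~\ref{sec:det} applied to the non-singlet operator.

\paragraph{The gluon operator.}
It remains to insert Eq.~(\ref{D}) into the two operators. For $H$ we take $F_{\Delta i}(T\Delta)\,[T\Delta,0]\,F_{\Delta i}(0)$, with its Wilson line, and $\alpha=\nu$. At $T=1$ its classical value is $-N(N-1)$. There are two corrections, each multiplied by $\eta\e\rho\,\ca\int ds/s$.

Contracting $\delta F_{\Delta i}=\partial_\tau B_i-i\pi_iB_\Delta$ between the two ends gives
\begin{multline}
2\nu\,\partial_T^2v+2\partial_T\big[b\cdot(h+\mt)-a\cdot(h+m)\big]+2\nu h^2
-\frac{4\nu(m\cdot b-\mt\cdot a)+2(a+b)\cdot(m-\mt)}{T}\\
=4(N-1)-4\nu-\frac{4\nu N(N-1)}{(N+1)(N+2)}+\frac{2\e(2\nu-1)N}{\nu^2(N+2)} .
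\end{multline}
Contracting either end with the Wilson line at $u$, and adding the commutator term of $F_{\Delta i}$, gives
\begin{equation}
-4E(0)\cdot\Big[\partial_T\!\int_0^T\!du\,(h+\mt)-\int_0^T\!du\,\frac{m-\mt}{T-u}\Big]
=N(N-1)\Big[4S_1(N-1)-\frac{\e}{\nu^2}\Big],
\end{equation}
where the line runs from $u$ to $T$ and $S_1(N)=\sum_{j=1}^N1/j$. Together with Eq.~(\ref{J}),
\begin{multline}
L_{\rm gg}=-\frac{\e\rho}{\nu}J_T\Big|_{\ell=0}
-\e\rho\,\ca\Big[4S_1(N)-\frac{4\nu}{N(N-1)}-\frac{4\nu}{(N+1)(N+2)}\\
-\frac{\e}{\nu^2}\Big(1-\frac{2(2\nu-1)}{(N-1)(N+2)}\Big)\Big].
\label{Lgg}
\end{multline}

\paragraph{The quark operator.}
Here we need the term linear in $\lambda$, so $\alpha=2\nu-1$ from now on. Let $G={\rm tr}\,\langle x|\slashed\Delta\,e^{i\pi_\Delta}\slashed\pi^{-1}|x\rangle$, which is a quark propagator closed by a Wilson line on $0\le\tau\le1$. Equation~(\ref{proj}) gives $\langle Q\rangle/\lambda H=-i\nf g_0^2\,G/N$. The graph with both ends of ${\cal D}_\alpha$ on the Wilson line is scaleless. Two graphs remain.

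The first is the self-energy graph. Let the quark carry the fraction $z$ inside the loop, and let $e_g$ be the charge of the gluon, so that $e_r=\zb e-e_g$. Equations (\ref{quark}), (\ref{merge}) and (\ref{D}) give the co-moving self-energy
\begin{gather}
\Sigma=\int\frac{ds'\,dz\;s'^{-1-\e}z^\nu\zb^\e}{(4\pi)^{d/2}\Gamma(\alpha)}\,e^{-s'\kappa}\,\Phi\,
\Big[-2\nu M\slashed\Delta+\slashed\Sigma_+P_++\slashed\Sigma_-P_-+\Sigma_p\frac{\slashed p}{M}\Big],\notag\\
\Sigma_+=\frac{2\nu e_ra}{z}-\frac{2e_rTh}{z\zb}+\frac{2e_gTm}{\zb},\notag\\
\Sigma_p=\frac{\nu^2\zb}{zs'}+\frac{\nu e_r^2\,a\cdot b}{z^2}-\frac{e_r^2T^2h^2}{z\zb^2}
+\frac{1+z}{z\zb^2}\,e_ge_rT(\mt\cdot a-m\cdot b).
\end{gather}
The mirror image $\Sigma_-$ doubles the contribution of $\Sigma_+$. Let a superscript $o$ refer to the whole interval $[0,1]$, whose proper time is $s=s'/T$. In $G$ the square bracket is replaced by
\begin{equation}
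-\frac4M\Big[\nu+\Big(\frac\nu s+e^2a^o\!\cdot b^o\Big)\kappa^{-1}\Sigma_p\,\kappa^{-1}+e\,a^o\!\cdot\kappa^{-1}\Sigma_+\Big].
\end{equation}
In the first term the loop fills $[0,1]$. In the second it lies anywhere inside, with measure $s^2(1-T)\,dT$. In the third it covers $[0,T]$, with measure $s\,dT$.

We expand $\Phi\exp(-se^2v^o)$, put $e^2\to\cf$, $e_g^2\to\ca$, $ee_g\to\ca/2$, and average over $z$ with weight $z^\nu\zb^\e$. In units of $4s^{-\e}/M$ this yields
\begin{align}
{\cal S}={}&-\frac{4\cf+4\nu\ca/\e}{(N+1)(N+2)}-\frac{\nu\varpi\,\cf}{\e}\notag\\
&-\frac{\nu\varpi\big[2\e\,\ca-(1+\e)(2+\e)\cf\big]+4\e\,\cf-2\ca\big[2+(4-\e)\,m^o\!\cdot b^o\big]}{\e\,(N-\e)(N+1-\e)}\notag\\
&-2\int_0^1\frac{dT}{T^{1+\e}}\;a^o\!\cdot\Big[\big((1+\e)\cf-\ca\big)a
-\Big(2\cf-\frac{\ca}{\e}\Big)\frac{Th}{\nu}+\frac{\ca}{\e}\,Tm\Big],
\label{S}
\end{align}
where $a$, $h$ and $m$ in the last line refer to $[0,T]$.

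In the second graph the gluon ends on the Wilson line. Three lines leave a vertex $y$: the antiquark to $\tau_1=0$, the quark to $\tau_2=1$ and the gluon to $\tau_3=u$. Their lengths are $T_j=\tau_j-\tau$, with $\tau=p\cdot y$. Their proper times are $s_j=s/t_j$, with $\sum t_j=1$. A quantity with a subscript $j$ is built from $e_jA$ on line $j$. The charges add up to zero, and
\begin{equation}
e_1^2,\,e_2^2\to\cf,\qquad e_3^2\to\ca,\qquad e_1e_2\to\tfrac12\ca-\cf,\qquad e_1e_3,\,e_2e_3\to-\tfrac12\ca .
\end{equation}
Applying $\slashed\pi$ to the heat kernel of $\slashed\pi^2$ gives Eq.~(\ref{heat}) times the numerator
\begin{equation}
\frac{i}{2s_j}\Big[T_j\big(\slashed\Delta+\slashed w_jP_++\slashed w_j'P_-\big)+Z_j\slashed p\Big],\qquad
Z_j=-y_\Delta+is_j\,y_\perp\!\cdot f_j+2s_j^2g_j-\frac{is_j}{2}[\slashed y_\perp,\slashed h_j],
\end{equation}
where $f=(a+b)/T$ and $g=(a\cdot b-v)/T$. On line 1 the overall sign and the order of the Dirac matrices are reversed. Let $n$ be the braces of Eq.~(\ref{D}) contracted with $\Delta_\mu$, and let $Y_j=T_jw_j=-y_\perp+2is_ja_j$. The numerator of the graph is then
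\begin{equation}
\frac{-i}{4s_1s_2}\,{\rm tr}\big[\slashed n\,(\slashed Y_1+Z_1\slashed p)\,\slashed\Delta\,(\slashed Y_2+Z_2\slashed p)\big].
\end{equation}

The $y$ integral is Gaussian. It replaces $y_\Delta$ by $2s\,\partial$, where $\partial=\partial/\partial\tau$ acts on all field-dependent factors, and then sets $\tau=t_2+ut_3$. With $b_\Sigma=b_1+b_2+b_3$, the vector $y_\perp$ has mean $2isb_\Sigma$ and variance $2s$, and a factor $\exp(-sb_\Sigma^2-\sum s_jv_j)$ remains. At second order in the field the trace becomes $-16s^3{\cal W}$. With $a_\Sigma=a_1/t_1+a_2/t_2$,
\begin{align}
{\cal W}={}&2\partial^2\Big[b_\Sigma^2+\sum_{j=1}^3\frac{v_j}{t_j}\Big]
-2\partial\sum_{j=1}^2\Big[\frac{b_\Sigma\cdot f_j}{t_j}-\frac{g_j}{t_j^2}\Big]
+\frac{f_1\cdot f_2+\alpha\,h_1\cdot h_2}{t_1t_2}\notag\\
&+\frac2{t_3}\,\partial\big[(h_3+m_3)\cdot(a_\Sigma-2b_\Sigma)\big]
+\frac{h_3+m_3}{t_3}\cdot\sum_{j=1}^2\frac{f_j-\alpha h_j}{t_j}\notag\\
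&+\frac{2(m_3-\mt_3)}{t_3T_3}\cdot\big[2(\nu+1)b_\Sigma-a_\Sigma\big]
+\frac{2\nu}{t_3^2}\Big[h_3^2-2\,\frac{m_3\cdot b_3-\mt_3\cdot a_3}{T_3}\Big].
\label{W}
\end{align}
The three lines come from the parts of $n$ along $\Delta$, the transverse directions and $p$. The terms with an explicit $\alpha$ come from the commutators in $Z_j$.

Under Eq.~(\ref{proj}), ${\cal W}$ is a polynomial in $u$, $\tau$ and the $1/t_j$. The remaining measure is $du\,d^2t\;t_1^\nu t_2^\nu t_3^\e$, so the normalized integral $\langle{\cal W}\rangle$ is a finite sum of terms
\begin{equation}
\langle u^l\,t_1^i\,t_2^j\,t_3^k\rangle=\frac{(1+\nu)_i\,(1+\nu)_j\,(1+\e)_k}{(l+1)\,(4+\nu)_{i+j+k}} .
\label{Dir}
\end{equation}
The two graphs add up to
\begin{equation}
iG=\frac{2\,\Gamma(1+\nu)\Gamma(1+\e)}{(4\pi)^d\,\Gamma(\alpha)}\;{\cal Y}_N\int\frac{ds}s,\qquad
{\cal Y}_N={\cal S}-\frac{\langle{\cal W}\rangle}{(1+\nu)_3}.
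\end{equation}
We restore the factor $-\eta\lambda(4\pi)^{d/2}/C^2$ of the propagator and add the terms (\ref{J}). This gives
\begin{equation}
L_{\rm qg}=\frac{\e^2\rho\,(4\nu^2-1)}{N}\,{\cal Y}_N
-\frac{\e\rho}{\nu}\,\frac{\partial}{\partial\ell}\frac{c_TJ_T+c_LJ_L}{(1+\ell)^2}\Big|_{\ell=0}.
\label{Lqg}
\end{equation}
For every even $N$, each $L_{\rm ab}$ is thus $\rho$ times an explicit rational function of $\e$.

\section{Determining Analytic Expressions}
\label{sec:det}

We now relate these $d$-dimensional quantities to the \MSb{} matrix. By Eq.~(\ref{RG}), the combinations
\begin{equation}
\tilde Q=O_{\rm q}+\frac{c\,\xi}{\e}O_{\rm g},\qquad
\tilde H=\mu^{2\e}\xi\,O_{\rm g},\qquad
\tilde\lambda=\mu^{-2\e}\Big(\frac1\xi-\frac1\e\Big)
\label{tilde}
\end{equation}
do not depend on $\mu$ at order $\eta^0$. For $\e>0$ they tend to the bare $Q$, $H$ and $\lambda$ as $\mu\to\infty$. (The usual \MSb{} constant only rescales $\mu$.) At order $\eta$, the derivatives of $\tilde Q$ and $\tilde H$ with respect to $\ln\mu^2$ have the form of the integrands in Eq.~(\ref{R}), with $R$ replaced by
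\begin{align}
\bar R_{\rm qq}&=-\gh{qq}-\frac{c\,\xi}{\e}\gh{gq},&
\bar R_{\rm qg}&=-\frac{\e\,\gh{qg}+c\,\xi\,(\gh{gg}-\hat\beta+\bar R_{\rm qq})}{\e-\xi},\notag\\
\bar R_{\rm gq}&=-\Big(1-\frac\xi\e\Big)\gh{gq},&
\bar R_{\rm gg}&=\hat\beta-\gh{gg}+\frac{c\,\xi}{\e}\gh{gq}.
\label{Rbar}
\end{align}
We regard these as functions of $\ell_\mu=\e\lambda\mu^{2\e}=(\e-\xi)/\xi$.

Next, integrate out only the gluon modes with $k^2>\Lambda^2$, where $\Lambda$ is the point at which $\ell=\ell_\mu$. The ratio $\Lambda/\mu$ is finite at $\e=0$. Up to terms of higher twist, Eq.~(\ref{R}) expresses $Q$ and $H$ through the bare operators $Q_\Lambda$ and $H_\Lambda$ of the theory that remains. Hence $Q_\Lambda-\tilde Q$ and $H_\Lambda-\tilde H$ have the form (\ref{R}), with the integrals replaced by
\begin{equation}
I_{\rm ab}=\int_{\ell_\mu}^\infty\frac{d\ell}{\e\,\ell}\,\big(\bar R_{\rm ab}-R_{\rm ab}\big).
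\end{equation}

In the remaining theory the gluon momentum is bounded, so only quark loops diverge. Its bare quantities are therefore given exactly by Eq.~(\ref{tilde}), in terms of finite operators and a finite coupling. These differ from the \MSb{} ones by a finite renormalization, $O\to(1+\eta F)O$ and $\xi\to\xi(1+\eta F_\xi)$. Finiteness means that $F$ and $F_\xi$ are power series in both $\xi$ and $\e$.

By Eq.~(\ref{tilde}), each $I_{\rm ab}$ is a linear combination of $F$ and $F_\xi$ with coefficients rational in $\xi/\e$. In particular, $I_{\rm gq}=(1-\xi/\e)F_{\rm gq}$. Now sort all terms by their total degree in $\xi$ and $\e$. In each degree $F$ and $F_\xi$ are polynomials, while $R$ and $\bar R$ are rational in $\ell$, so no question of convergence arises. It follows that
\begin{enumerate}[(i)]
\item no $I_{\rm ab}$ contains $\ln\ell_\mu$, which means $[\ell^{\,0}]\bar R_{\rm ab}=L_{\rm ab}$;
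\item $I_{\rm gq}$ vanishes at $\xi=\e$, that is, at $\ell_\mu=0$.
\end{enumerate}

With Eq.~(\ref{Lqq}), condition (ii) reads $\int_0^\e\gh{gq}\,d\xi/\xi=-2\cf\,\e\rho\,(\omega+\bar\omega)$. For the diagonal entries, condition (i) sets $\xi=\e$ in Eq.~(\ref{Rbar}). Since $\hat\gamma$ has no explicit dependence on $\e$, these conditions determine three entries:
\begin{align}
\gh{gq}(\xi)&=-2\cf\,\xi\,\frac{d}{d\xi}\Big[\e\rho\,(\omega+\bar\omega)\Big]_{\e=\xi},\label{resgq}\\
\gh{qq}(\xi)&=-L_{\rm qq}(\xi)-c\,\gh{gq}(\xi),\\
\gh{gg}(\xi)&=\hat\beta(\xi)-L_{\rm gg}(\xi)+c\,\gh{gq}(\xi).
\end{align}
Thus $L_{\rm qq}$ and $L_{\rm gg}$ carry the same information as the exponents of Refs.~\cite{GraceyS,BG}.

The function $\bar R_{\rm qg}$ has a pole at $\ell=0$, so condition (i) involves a derivative there. Insert $\e-\xi=\xi\ell$ and $\gh{gg}-\hat\beta+\bar R_{\rm qq}=L_{\rm qq}(\xi)-L_{\rm gg}(\xi)+c\,(2-\xi/\e)\,\gh{gq}$. One finds
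\begin{equation}
L_{\rm qg}=\e^2\frac{d}{d\e}\frac{\gh{qg}+c^2\gh{gq}}{\e}-c\,\e\,\frac{d}{d\e}(L_{\rm gg}-L_{\rm qq}).
\label{ode}
\end{equation}
The one-loop term of $\gamma_{\rm qg}$ is already displayed in Eq.~(\ref{RG}), so $\gh{qg}=O(\xi^2)$. This fixes the constant of integration:
\begin{equation}
\gh{qg}(\xi)=-c^2\big[\gh{gq}(\xi)-\xi\,\gh{gq}'(0)\big]
+\xi\int_0^\xi\frac{d\e}{\e^2}\Big[L_{\rm qg}+c\,\e\,\frac{d}{d\e}(L_{\rm gg}-L_{\rm qq})\Big].
\label{resqg}
\end{equation}
Equations (\ref{resgq})--(\ref{resqg}), with (\ref{Lqq}), (\ref{Lgg}) and (\ref{Lqg}), give the complete matrix at every order and every even $N$.

The simplest entry has the $x$-space form
\begin{equation}
P_{\rm gq}(x)=2\cf\,a_s\,\frac{d}{d\xi}\Big[\xi\,\rho(\xi)\,(1-x)^{-\xi}\Big(\frac{1+(1-x)^2}{x}-\xi x\Big)\Big].
\end{equation}
To expand it in Mellin space, let $S_{1^k}(N)$ be the harmonic sum with $k$ unit indices, $S_{1^0}=1$. Put $p_{\rm gq}=(N^2+N+2)/[(N-1)N(N+1)]$ and $G_k=p_{\rm gq}S_{1^k}+\sum_{j=1}^kS_{1^{k-j}}/(N+1)^{j+1}$. Then $\omega+\bar\omega=\nu\sum_kG_k\e^k$, and
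\begin{align}
\gamma_{\rm gq}^{(3)}\big|_{\nf^3}&=-\tfrac{64}{27}\cf\big[G_3-\tfrac83G_2+\tfrac43G_1+2\zeta_3G_0\big],\label{gq3}\\
\gamma_{\rm gq}^{(4)}\big|_{\nf^4}&=-\tfrac{160}{81}\cf\big[G_4-\tfrac83G_3+\tfrac43G_2+2\zeta_3G_1+\big(3\zeta_4-\tfrac{16}3\zeta_3\big)G_0\big].
\end{align}
Zeta values enter only through $\rho$, and the $O(\e)$ term of Eq.~(\ref{ode}) fixes the leading coefficient of $L_{\rm qg}$. For $n=3,4$ this gives
\begin{equation}
\gamma_{\rm qg}^{(n)}\big|_{\zeta_n\nf^n}=\frac{16c}{27}\Big[\gamma_{\rm ns}^{(0)}+2(n-1)c\,\cf\,p_{\rm gq}
-4\ca\Big(S_1-\frac1{N(N-1)}-\frac1{(N+1)(N+2)}\Big)\Big].
\label{zeta}
\end{equation}

For the two lowest moments, with $\delta_j=1/(\nu+j)$, Eqs.~(\ref{S})--(\ref{Dir}) evaluate to
\begin{align}
{\cal Y}_2={}&-\cf\,\tfrac{2(1+\e)}{3\e}(3+9\nu-4\nu^2)\,\delta_0^2\delta_2
+\ca\big[\tfrac{22}{9\e}+\delta_0^2+4\delta_0-\tfrac{20}9\delta_2-\tfrac2\alpha\delta_0^2\delta_2\big],\\[1mm]
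{\cal Y}_4={}&\cf\big[-\tfrac{1727}{450\e}-\tfrac{76}9\delta_0^2-\tfrac{40}{27}\delta_0-12\delta_1+\tfrac{100}9\delta_2-\tfrac{733}{54}\delta_3+\tfrac{1328}{75}\delta_4\big]\notag\\
&+\ca\big[\tfrac{1298}{225\e}+\tfrac{38}9\delta_0^2+\tfrac{47}9\delta_0+\tfrac{10}3\delta_1-\tfrac{52}{15}\delta_2+\tfrac{19}5\delta_3-\tfrac{304}{75}\delta_4\big]\notag\\
&+\tfrac{\ca}{\e}\big[{\sf m}_0\big(-\tfrac73\delta_0-4\delta_1-\tfrac{11}3\delta_2+\tfrac{20}3\delta_3+6\delta_4\big)
+{\sf m}_1\big(\tfrac{166}9\delta_0+\tfrac{26}3\delta_2-\tfrac{160}9\delta_3-16\delta_4\big)\notag\\
&\qquad+{\sf m}_2\big(\tfrac{14}3\delta_0-8\delta_1-6\delta_2+\tfrac{40}3\delta_3+12\delta_4\big)\big].
\end{align}
Taylor expansion now yields any order. For example,
\begin{equation}
\gamma_{\rm qg}^{(4)}(2)\big|_{\nf^4}
=\cf\Big(-\frac{39125}{13122}-\frac{3032}{729}\zeta_3+\frac{512}{81}\zeta_4\Big)
+\ca\Big(\frac{54017}{78732}+\frac{520}{729}\zeta_3-\frac{176}{81}\zeta_4\Big).
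\end{equation}
With $\gamma_{\rm ps}=\gamma_{\rm qq}-\gamma_{\rm ns}$, the five-loop coefficients of $\nf^4$ are
\begin{center}
\begin{tabular}{c|ll}
&$N=2$&$N=4$\\ \hline
$\gamma_{\rm ps}^{(4)}$&$-0.231582\,\cf$&$+0.137660\,\cf$\\
$\gamma_{\rm qg}^{(4)}$&$-1.139784\,\cf-0.808193\,\ca$&$-0.790731\,\cf+0.578840\,\ca$\\
$\gamma_{\rm gq}^{(4)}$&$+0.489362\,\cf$&$-0.291579\,\cf$\\
$\gamma_{\rm gg}^{(4)}$&$+1.139784\,\cf+0.808193\,\ca$&$+0.766634\,\cf-1.227513\,\ca$
\end{tabular}
\end{center}

No singlet result beyond one loop was used in the derivation, so the following comparisons are independent tests.
\begin{itemize}
\item At $N=2$ one finds $L_{\rm qq}=0$ and $L_{\rm qg}+L_{\rm gg}=-\e^2\,d(\hat\beta/\e)/d\e$ identically in $\e$, with $\hat\beta$ from Eq.~(\ref{beta}). By Eq.~(\ref{ode}), both momentum sum rules then hold to all orders.
\item Equation~(\ref{gq3}) coincides for all $N$ with Eq.~(3.13) of Ref.~\cite{DVRUV}. Equation~(\ref{Lgg}) reproduces, for all $N$, the one- and two-loop $\ca$ terms of $\gamma_{\rm gg}$ quoted in Ref.~\cite{BG}.
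\item At $N=4$, for $\cf=4/3$ and $\ca=3$, Eq.~(\ref{resqg}) gives $1.290704\,\nf$, $6.060273\,\nf^2$ and $-4.911626\,\nf^3$ at two, three and four loops. These are the known values \cite{3loop,lowN,Falcioni}.
\item The $\nf^3$ terms of all four entries at $N=2$ and $N=4$ agree with Ref.~\cite{lowN}. So does Eq.~(\ref{zeta}) for $n=3$ at $N=6$.
\end{itemize}

\section{Conclusions}

We have derived the leading large-$\nf$ terms of the full singlet splitting-function matrix to all orders in $\alpha_s$. Two quantities are needed in addition to the known critical exponents. The first is the integral of $R_{\rm gq}$ over all scales, which gives $P_{\rm gq}$. The second is the logarithmic mixing $L_{\rm qg}$ at first order in the inverse coupling, which gives $P_{\rm qg}$. A plane-wave background reduces the latter to averages of polynomials.

The result for $P_{\rm qg}$ holds at every even $N$, but it is expressed through the finite sums (\ref{S})--(\ref{Dir}). We have not rewritten its five-loop coefficient in terms of harmonic sums. Terms with lower powers of $\nf$, including the all-order counterparts of the $\nf^2$ non-singlet results of Refs.~\cite{DVRUV,Davies}, require a second gluon loop and are not obtained here.

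\end{document}
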